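\pdfoutput=1
\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\usepackage[capitalise,noabbrev,nosort]{cleveref}

\crefname{equation}{}{}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\crefname{Theorem}{Theorem}{Theorems}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
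\newcommand{\FF}{\mathbf{F}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\X}{\mathord{-}}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\Cat}[1]{\mathsf{#1}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Prst}{\mathsf{Pr}_{\mathrm{st}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\cCAlg}{cCAlg}
\DeclareMathOperator{\cMod}{cMod}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Pt}{Pt}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Sm}{Sm}
\DeclareMathOperator{\Tor}{Tor}

\title{Decidable coalgebras and Tannaka duality over the sphere}
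\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We determine which locales, and more generally which locally decidable
  toposes, satisfy Tannaka duality with coefficients in spectra:
  They are exactly the grouplike ones.
  These include all regular spaces, orbifolds, and classifying toposes of
  locally profinite groups, but not all Hausdorff spaces.
  For any locally decidable topos, we show that a symmetric monoidal functor
  is geometric once its right adjoint preserves colimits.
  These results extend Aoki's theorems on compact Hausdorff and stably compact
  spaces. The proofs use a topos-valued refinement of the smashing spectrum.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

\subsection{Tannaka duality for grouplike toposes}

Tannaka duality, in the form given to it by Lurie~\cite{Lurie05},
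asks whether the maps into a geometric object can be read off from its
symmetric monoidal \(\infty\)-category of sheaves.
For \(\infty\)-toposes \(\cat{X}\) and~\(\cat{Y}\) and coefficients in spectra,
the question concerns the functor
\begin{equation}\label{e:comp}
  \Fun^{*}(\cat{X},\cat{Y})
  \to
  \Fun^{\otimes}\bigl(\Shv(\cat{X};\Sp),\Shv(\cat{Y};\Sp)\bigr)
\end{equation}
from left exact colimit-preserving functors to colimit-preserving symmetric
monoidal functors.
We call the objects of its essential image \emph{geometric}.

Aoki proved in~\cite[Theorem~B]{ttg-con} that every such symmetric monoidal
functor comes from a unique continuous map when \(\cat{X}\) and~\(\cat{Y}\)
are given by compact Hausdorff spaces.
Some hypothesis is needed: Although duality over a field holds for all
locales~\cite[Theorem~B]{ttg-shv}, over the sphere it fails for the
Sierpi\'nski space~\cite[Section~1.2]{ttg-sm}.
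In this paper, we find the exact hypothesis.
It involves no compactness, and it applies beyond locales.

We use two notions from topos theory (cf.~\cite{Elephant}).
A topos is \emph{locally decidable} if it is generated by objects whose
diagonal is complemented.
Examples are all locales, Hausdorff \'etale groupoids, classifying toposes of
topological groups, and \'etale toposes of schemes.
A topos~\(\cat{X}\) is \emph{grouplike} if \(\Fun^{*}(\cat{X},\cat{Y})\) is a
groupoid for every~\(\cat{Y}\).
A grouplike locale is usually called \emph{totally unordered}:
Any two comparable maps into it are equal.

\begin{Theorem}\label{main_grp}
  For a locally decidable topos~\(\cat{X}\), the following are equivalent:
  \begin{enumerate}[label=\textup{(\roman*)}]
    \item The topos \(\cat{X}\) is grouplike.
    \item The functor \cref{e:comp} is an equivalence for every
      \(\infty\)-topos~\(\cat{Y}\).
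    \item The functor \cref{e:comp} is essentially surjective whenever
      \(\cat{Y}\) is a Boolean locale.
  \end{enumerate}
\end{Theorem}

Consequently, Tannaka duality over the sphere holds for all regular spaces,
and in particular for all metrizable spaces and all locally compact Hausdorff
spaces. It also holds for orbifolds and for the classifying toposes of locally
profinite groups. On the other hand, it fails for some Hausdorff spaces.
See \cref{s:ex} for these examples.

\begin{remark}
  For a discrete group~\(G\), \cref{main_grp} gives
  \(\Fun^{\otimes}(\Fun(BG,\Sp),\Sp)\simeq BG\).
  Keidar~\cite{Keidar} identifies the objects on the left with
  \(BG\)-coGalois extensions of the sphere, so all of these are trivial.
  For finite~\(G\), this amounts to Rognes's theorem that the sphere is
  separably closed~\cite{Rognes08}.
  Like that theorem, ours depends on Minkowski's theorem on discriminants.
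\end{remark}

\subsection{Geometric functors in general}

For stably compact spaces, which need not be totally unordered,
Aoki proved duality in~\cite[Theorem~D]{ttg-con} after restricting to functors
whose right adjoints preserve colimits.
We show that this restriction alone suffices:

\begin{Theorem}\label{main_con}
  Let \(\cat{X}\) be a locally decidable topos and \(\cat{Y}\) an
  \(\infty\)-topos.
  \begin{enumerate}
    \item The functor \cref{e:comp} is fully faithful and has a right adjoint.
      The counit is a rational equivalence.
    \item An object \(F\) of \(\Fun^{\otimes}(\Shv(\cat{X};\Sp),\Shv(\cat{Y};\Sp))\)
      is geometric if the right adjoint of~\(F\) preserves colimits.
  \end{enumerate}
\end{Theorem}

Here neither \(\infty\)-category of sheaves has to be dualizable,
and \(\cat{Y}\) does not have to be hypercomplete or to have points.
We recover the stably compact case in \cref{recover}.

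\begin{remark}
  Local decidability cannot be removed from \cref{main_con};
  see \cref{classifier}.
  We do not know whether it can be removed from \cref{main_grp}.
\end{remark}

\subsection{Decidable spectrum}

The sheaves--spectrum adjunction~\cite{ttg-sm} says that
\(\Shv(\X;\Sp)\), as a functor on locales, has the smashing spectrum~\(\Sm\)
as its right adjoint.
An obstruction to extending it to all toposes is pointed out
in~\cite[Section~1.2]{ttg-sm}.
It does extend to the \((2,1)\)-category~\(\Cat{LD}\) of locally decidable
toposes:

\begin{Theorem}\label{main_adj}
  There is an adjunction
  \begin{equation*}
    \begin{tikzcd}[column sep=huge]
      \Cat{LD}^{\op}\ar[r,shift left,"\Shv(\X;\Sp)"]&
      \CAlg(\Prst)\rlap.\ar[l,shift left,"\Sm^{\dec}"]
    \end{tikzcd}
  \end{equation*}
  More precisely, for \(\cat{X}\in\Cat{LD}\) and \(\cat{C}\in\CAlg(\Prst)\),
  we have a natural equivalence
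  \begin{equation*}
    \Fun^{*}(\cat{X},\Sm^{\dec}(\cat{C}))
    \simeq\Fun^{\otimes}(\Shv(\cat{X};\Sp),\cat{C}).
  \end{equation*}
  The decidable objects of the \emph{decidable spectrum}
  \(\Sm^{\dec}(\cat{C})\) are the decidable coalgebras in~\(\cat{C}\),
  which we define in \cref{ss:dec}.
\end{Theorem}

The main work in this paper is the study of decidable coalgebras in
\(\Shv(\cat{Y};\Sp)\).
We do not classify them, since they include all smashing localizations
of~\(\Sp\).
Instead, we prove in \cref{key} that each of them is rationally spanned by its
points over the sphere.
Over an algebraically closed field, we do obtain a classification, and with it
the following:

\begin{Theorem}\label{main_k}
  Let \(k\) be an algebraically closed field.
  For a locally decidable topos~\(\cat{X}\) and an \(\infty\)-topos~\(\cat{Y}\),
  the functor
  \begin{equation*}
    \Fun^{*}(\cat{X},\cat{Y})\to
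    \Fun^{\otimes}_{\D(k)}\bigl(\Shv(\cat{X};\D(k)),\Shv(\cat{Y};\D(k))\bigr)
  \end{equation*}
  is an equivalence.
\end{Theorem}

\Cref{t:compare} lists the closest earlier results known to us.

\begin{table}[htbp]
  \centering
  \caption{The range of \(\cat{X}\) before and in this paper.}\label{t:compare}
  \begin{tabular}{lll}
    \toprule
    Statement&Before&Here\\
    \midrule
    duality for all functors&compact Hausdorff~\cite{ttg-con}&grouplike, locally decidable\\
    duality as in \cref{main_con}(2)&stably compact~\cite{ttg-con}&locally decidable\\
    sheaves--spectrum adjunction&localic~\cite{ttg-sm}&locally decidable\\
    duality over \(k=\bar{k}\)&localic (any field)~\cite{ttg-shv}&locally decidable\\
    \bottomrule
  \end{tabular}
\end{table}

\begin{remark}
  Several ideas below have precedents.
  Proving duality through a spectrum functor, passing to a Boolean cover, and
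  removing \(\infty\)-connective errors by mapping to a truncated object all
  appear in Aoki's work~\cite{ttg-sm,ttg-shv}.
  Decidable coalgebras are dual to the separable commutative algebras studied
  in~\cite{Balmer11,Mathew16,Ramzi23}, and \cref{pt_ho} is an instance of the
  principle from~\cite{Ramzi23} that these are controlled by the homotopy
  category.
  Henry~\cite{Henry15} used decidable objects in a similar way to reconstruct
  Boolean locally separated toposes from their Hilbert bundles.
  The chromatic argument of~\cite{ttg-con} is replaced here by the nilpotence
  theorem of Mathew--Naumann--Noel~\cite{MNN15}.
\end{remark}

\subsection*{Organization}

\Cref{s:dec} collects the formal properties of decidable objects.
We construct the decidable spectrum and prove \cref{main_adj} in \cref{s:sm}.
In \cref{s:pt}, we study the points of decidable coalgebras and obtain
\cref{main_k} on the way.
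\Cref{main_grp,main_con} are proven in \cref{s:tan}, and \cref{s:ex} gives
examples.

\subsection*{Conventions}

A \emph{topos} is a \(1\)-localic \(\infty\)-topos; by~\cite[Section~6.4.5]{HTT},
this is the same datum as a Grothendieck topos.
We regard locales as toposes.
Coalgebras are cocommutative, with comultiplication~\(\Delta\) and
counit~\(\epsilon\).
We write \(\map\) for mapping spectra.

The letter \(\Lambda\) denotes \(\Sph\), \(\ZZ\), or a field, and
\(\Lambda[\X]\colon\cat{Y}\to\Shv(\cat{Y};\D(\Lambda))\) is the free functor,
where \(\D(\Sph)=\Sp\).
We always present an \(\infty\)-topos as a left exact localization of presheaves
on a small full subcategory that is closed under finite limits, and call the
localization functor \emph{sheafification}.
For a sheaf~\(M\), we write \(\pi_{n}M\) for its homotopy \emph{sheaf}.
If all of these vanish, \(M\) is called \emph{\(\infty\)-connective};
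every map from such an~\(M\) to a truncated object is null.

\section{Decidable objects}\label{s:dec}

We recall facts on coalgebras in \cref{ss:coalg}.
In \cref{ss:dec}, we treat decidable objects in \(\infty\)-toposes and in
coalgebras simultaneously.
We use this in \cref{ss:ld} to describe both sides of \cref{e:comp}.

\subsection{Coalgebras}\label{ss:coalg}

The following facts are standard:

\begin{proposition}\label{coalg}
  Let \(\cat{C}\) be an object of \(\CAlg(\Prst)\).
  \begin{enumerate}
    \item The \(\infty\)-category \(\cCAlg(\cat{C})\) of coalgebras is
      presentable. Its forgetful functor to~\(\cat{C}\) is conservative and
      preserves colimits. Its finite products are tensor products.
    \item It is \emph{extensive}; i.e., the coproduct functor
      \(\cCAlg(\cat{C})_{/D_{1}}\times\cCAlg(\cat{C})_{/D_{2}}
      \to\cCAlg(\cat{C})_{/D_{1}\amalg D_{2}}\) is always an equivalence.
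    \item For a coalgebra~\(D\), the space \(\Map(D,\unit\amalg\unit)\) is the
      set of idempotents~\(e\) of the ring \(\pi_{0}\map(D,\unit)\).
      In the corresponding decomposition \(D=D_{1}\amalg D_{2}\), the
      map~\(e\) is the counit on~\(D_{1}\) and zero on~\(D_{2}\), and the
      projector onto~\(D_{1}\) is \((e\otimes\id)\Delta\).
    \item For an \(\infty\)-topos~\(\cat{X}\), the \(\infty\)-category
      \(\Fun^{\otimes}(\Shv(\cat{X};\Sp),\cat{C})\) is equivalent to that of
      functors \(\cat{X}\to\cCAlg(\cat{C})\) preserving colimits and finite
      products.
  \end{enumerate}
\end{proposition}

\begin{proof}
  For~(1), see~\cite[Section~3.1]{Ell} and~\cite[Proposition~3.2.4.7]{HA}.
  For (2) and~(3), form \(\Ind(\cat{C}^{\op})\) in a larger universe.
  It is stable and presentably symmetric monoidal, and \(\cat{C}^{\op}\) is
  closed in it under finite sums, tensor products, and retracts.
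  The claims thus become the usual facts on products of commutative algebras
  and idempotents; see~\cite[Section~2]{Mathew16}.
  Finally, (4) follows from~(1), the universal property of stabilization,
  and the dual of~\cite[Theorem~2.4.3.18]{HA}.
\end{proof}

We use the identification in~(4) without further mention.

\subsection{Decidable objects and covers}\label{ss:dec}

For the rest of this section, \(\cat{D}\) is either an \(\infty\)-topos or
\(\cCAlg(\cat{C})\) for some \(\cat{C}\in\CAlg(\Prst)\).
In both cases, it is presentable and extensive, and its products preserve
colimits in each variable.
A \emph{summand} of an object~\(A\) is one of the two inclusions in a
decomposition \(A=A_{1}\amalg A_{2}\).
By extensivity, summands are monomorphisms, are stable under base change, and
are classified by maps to \(\two={*}\amalg{*}\).

\begin{definition}
  An object \(A\in\cat{D}\) is \emph{decidable} if its diagonal is a summand.
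  We write \(\chi_{A}\colon A\times A\to\two\) for the classifying map and
  \(\Dec(\cat{D})\) for the full subcategory of decidable objects.
  A small family \((A_{i}\to A)_{i}\) in \(\Dec(\cat{D})\) is a \emph{cover}
  if \(A\) is the geometric realization of the \v{C}ech nerve of
  \(\coprod_{i}A_{i}\to A\).
\end{definition}

\begin{lemma}\label{formal}
  The following hold:
  \begin{enumerate}
    \item Decidable objects are \(0\)-truncated, and they are closed under
      finite limits and subobjects.
    \item If \(A\) is decidable, base change along any map \(B\to A\)
      preserves colimits.
    \item A family in \(\Dec(\cat{D})\) is a cover if and only if it factors
      through no proper subobject of its target.
      Covers are stable under base change and composition.
    \item A functor \(\cat{D}\to\cat{D}'\) between two such
      \(\infty\)-categories that preserves colimits and finite products
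      restricts to a left exact functor \(\Dec(\cat{D})\to\Dec(\cat{D}')\)
      that preserves covers.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We use throughout that for decidable~\(A\), the map
  \(B\times_{A}B'\to B\times B'\) is a summand, being a base change of the
  diagonal.

  For~(1), a decidable object is \(0\)-truncated since its diagonal is a
  monomorphism.
  The diagonal of a product of two decidable objects is an intersection of two
  summands, and that of a subobject is a base change of a summand.
  The case of pullbacks follows from these two.

  The functor in~(2) is \(\X\times B\) followed by base change along the
  summand \(B\to A\times B\).
  The latter is a projection from a product of \(\infty\)-categories, so both
  preserve colimits.

  For~(3), we work in \(\cat{D}_{/A}\), whose products preserve colimits in
  each variable by~(2).
  Put \(B=\coprod_{i}A_{i}\) and \(I=\lvert B^{\bullet+1}\rvert\).
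  The projection \(B\times I\to B\) is an equivalence, since the \v{C}ech nerve
  of \(B\times B\to B\) is split.
  Hence \(I\times I\to I\) is an equivalence, so \(I\) is subterminal.
  If \(B\) maps to a subterminal object~\(W\), then all the spaces
  \(\Map(B^{n+1},W)\) are contractible, so \(I\) maps to~\(W\).
  Thus \(I\) is the least subobject of~\(A\) through which the family factors,
  which proves the criterion.
  Stability under base change follows from~(2).
  Suppose that \((A_{i}\to A)_{i}\) and all \((A_{ij}\to A_{i})_{j}\) are
  covers and that the composites factor through \(W\subset A\).
  Then \(W\times_{A}A_{i}=A_{i}\) for all~\(i\), and hence \(W=A\).

  A functor as in~(4) preserves summands and, by extensivity, their base
  changes.
  It therefore preserves decidable objects and pullbacks over them.
  Since it also preserves colimits, it preserves covers.
\end{proof}

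By (1) and~(3), the notion of cover depends only on the category
\(\Dec(\cat{D})\).

\begin{lemma}\label{mono}
  Let \(\cat{Y}\) be an \(\infty\)-topos and \(L\colon\cat{Y}\to\cat{D}\) a
  functor preserving colimits and finite products, with right adjoint~\(R\).
  Suppose that the unit \(\two\to RL\two\) is an equivalence.
  Then \(R\) preserves decidable objects, and the unit and counit are
  monomorphisms on decidable objects.
\end{lemma}

\begin{proof}
  We identify \(L\two\) and \(R\two\) with~\(\two\).
  The diagonal of a decidable object~\(C\) is the base change of
  \({*}\to\two\) along~\(\chi_{C}\).
  Since \(R\) preserves limits, \(RC\) is decidable with
  \(\chi_{RC}=R\chi_{C}\).
  We also have \(\chi_{LP}=L\chi_{P}\) for decidable~\(P\).
  A map \(u\colon A\to A'\) of decidable objects is a monomorphism if and only
  if \(\chi_{A'}\circ(u\times u)=\chi_{A}\).
  For the unit and counit, this identity is their naturality with respect to
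  \(\chi_{P}\) and~\(\chi_{C}\).
\end{proof}

\subsection{Locally decidable toposes}\label{ss:ld}

\begin{definition}
  A topos~\(\cat{X}\) is \emph{locally decidable} if every \(0\)-truncated
  object receives an effective epimorphism from a coproduct of decidable
  objects.
  A \emph{decidable site} for~\(\cat{X}\) is a small full subcategory
  \(\cat{A}\subset\Dec(\cat{X})\) that is closed under finite limits and
  generates the \(0\)-truncated objects in this sense.
\end{definition}

Every locally decidable topos has a decidable site.
We equip it with the topology given by covers.
Then \(\cat{X}\simeq\Shv(\cat{A})\), since both are \(1\)-localic and they have
the same \(0\)-truncated objects.

For any small \(1\)-categorical site~\(\cat{A}\) with finite limits, we write
\(\Fun^{\cov}(\cat{A},\Dec(\cat{D}))\) for the category of left exact functors
that carry covering families to covers.

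\begin{lemma}\label{extend}
  Any \(F\in\Fun^{\cov}(\cat{A},\Dec(\cat{D}))\) extends uniquely to a
  colimit-preserving functor \(\Shv(\cat{A})\to\cat{D}\).
  The extension preserves finite products, and it is left exact if \(\cat{D}\)
  is an \(\infty\)-topos.
\end{lemma}

\begin{proof}
  The colimit-preserving extension to presheaves preserves finite products,
  since it does so on representables.
  The sieve generated by \((A_{i}\to A)_{i}\) is the realization of a \v{C}ech
  nerve whose terms are coproducts of representables.
  By \cref{formal}(2), it is carried to the realization of the \v{C}ech nerve
  of \(\coprod_{i}F(A_{i})\to F(A)\).
  Hence covering sieves are inverted, and the functor descends to sheaves.
  The last claim is~\cite[Proposition~6.2.3.20]{HTT}.
\end{proof}

Combining this with \cref{coalg}(4) and \cref{formal}(4), we obtain the
following:

\begin{proposition}\label{site}
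  Let \(\cat{A}\) be a decidable site for a locally decidable
  topos~\(\cat{X}\).
  For an \(\infty\)-topos~\(\cat{Y}\) and \(\cat{C}\in\CAlg(\Prst)\),
  restriction to~\(\cat{A}\) gives equivalences
  \begin{align*}
    \Fun^{*}(\cat{X},\cat{Y})
    &\simeq\Fun^{\cov}(\cat{A},\Dec(\cat{Y})),\\
    \Fun^{\otimes}(\Shv(\cat{X};\Sp),\cat{C})
    &\simeq\Fun^{\cov}(\cat{A},\Dec(\cCAlg(\cat{C}))).
  \end{align*}
\end{proposition}

\section{Decidable spectrum}\label{s:sm}

In this section, we fix \(\cat{C}\in\CAlg(\Prst)\) and write
\(\cat{D}=\cCAlg(\cat{C})\).
We define \(\Sm^{\dec}(\cat{C})\) in \cref{ss:constr} and establish its
universal property in \cref{ss:adj}.

\subsection{Construction}\label{ss:constr}

\begin{lemma}\label{small}
  There is a small full subcategory \(\cat{T}\subset\Dec(\cat{D})\) that
  contains~\(\two\), is closed under finite limits and summands, and is such
  that every decidable coalgebra has a cover by objects of~\(\cat{T}\).
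\end{lemma}

\begin{proof}
  Consider the \(\infty\)-category of triples \((C,C',v)\), where
  \(v\colon C'\to C\times C\) is a map in~\(\cat{D}\) such that
  \((\Delta,v)\colon C\amalg C'\to C\times C\) is an equivalence.
  It is obtained by pullbacks from accessible \(\infty\)-categories and
  accessible functors.
  By~\cite[Proposition~5.4.6.6]{HTT}, it is accessible, and so is the functor
  \((C,C',v)\mapsto C\).
  Hence there is a small set of decidable coalgebras such that every decidable
  coalgebra is a colimit in~\(\cat{D}\) of a diagram in that set.
  A colimit cocone factors through no proper subobject, so it is a cover.
  We add~\(\two\) to this set and close it under finite limits and summands.
\end{proof}

By \cref{formal}, \(\cat{T}\) is a \(1\)-category and covers define a
Grothendieck topology on it.

\begin{definition}
  The \emph{decidable spectrum} \(\Sm^{\dec}(\cat{C})\) is the topos
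  \(\Shv(\cat{T})\).
\end{definition}

The universal property shows that this does not depend on~\(\cat{T}\).

\subsection{The adjunction}\label{ss:adj}

By \cref{extend}, the inclusion of~\(\cat{T}\) extends to a functor
\(L\colon\Shv(\cat{T})\to\cat{D}\) preserving colimits and finite products.
Its right adjoint is given by \(RC=\Map(\X,C)\rvert_{\cat{T}}\).
In particular, representable presheaves are sheaves, and \(R\) restricts to the
Yoneda embedding on~\(\cat{T}\).

\begin{proposition}\label{dec_eq}
  The topos \(\Shv(\cat{T})\) is locally decidable, and \(L\) restricts to an
  equivalence \(\Dec(\Shv(\cat{T}))\simeq\Dec(\cat{D})\).
\end{proposition}

\begin{proof}
  If \(T=T_{1}\amalg T_{2}\) is in~\(\cat{T}\), then \(T_{1}\) and~\(T_{2}\)
  cover~\(T\), and their intersection is covered by the empty family.
  Hence \(RT=RT_{1}\amalg RT_{2}\).
  It follows that \(\two\to RL\two\) is an equivalence.
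  By \cref{mono}, \(R\) preserves decidable objects, so representables are
  decidable and \(\Shv(\cat{T})\) is locally decidable.
  Moreover, the unit and counit are monomorphisms on decidable objects.

  Let \(C\) be a decidable coalgebra.
  Every map from an object of~\(\cat{T}\) to~\(C\) factors through the counit
  \(LRC\to C\).
  Since some family of such maps is a cover, the counit is an equivalence.

  We next note that \(R\) preserves covers.
  Indeed, given a cover \((C_{i}\to C)_{i}\) and a map \(T\to C\) with
  \(T\in\cat{T}\), the cover \((T\times_{C}C_{i}\to T)_{i}\) is refined by a
  cover in~\(\cat{T}\). So every section of~\(RC\) lifts locally to
  some~\(RC_{i}\).

  Now let \(P\) be a decidable sheaf, and choose a cover \((RT_{i}\to P)_{i}\)
  by representables.
  Applying \(L\) and then~\(R\), we see that \((RT_{i}\to RLP)_{i}\) is a cover.
  It factors through the unit \(P\to RLP\), which is therefore an equivalence.
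\end{proof}

\begin{proof}[Proof of \cref{main_adj}]
  By \cref{site,dec_eq}, composition with~\(L\) is an equivalence from
  \(\Fun^{*}(\cat{X},\Shv(\cat{T}))\) to
  \(\Fun^{\otimes}(\Shv(\cat{X};\Sp),\cat{C})\) for every locally
  decidable~\(\cat{X}\).
\end{proof}

\begin{remark}
  Subterminal objects are decidable, and subterminal coalgebras are the same as
  coidempotents.
  So the localic reflection of \(\Sm^{\dec}(\cat{C})\) is \(\Sm(\cat{C})\).
\end{remark}

\section{Points of decidable coalgebras}\label{s:pt}

Let \(\cat{Y}\) be an \(\infty\)-topos.
The functor \(\Lambda[\X]\colon\cat{Y}\to\cCAlg(\Shv(\cat{Y};\D(\Lambda)))\)
has a right adjoint~\(\Pt\), the \emph{sheaf of points}.
Our goal in this section is the following:

\begin{theorem}\label{key}
  Let \(C\) be a decidable coalgebra in \(\Shv(\cat{Y};\Sp)\).
  Then \(\Pt(C)\) is decidable and the counit \(u\colon\Sph[\Pt(C)]\to C\) is a
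  monomorphism of coalgebras. Moreover, the following hold:
  \begin{enumerate}
    \item The map \(u\otimes\QQ\) is an equivalence.
    \item The map \(u\otimes\ZZ\) induces an isomorphism on \(\pi_{n}\) for
      \(n\neq-1\), and \(\pi_{-1}(C\otimes\ZZ)\) is divisible.
    \item If \(\pi_{-1}(C\otimes\ZZ)=0\), then \(u\otimes\ZZ\) is an equivalence.
  \end{enumerate}
\end{theorem}

In \cref{ss:ho}, we express \(\Pt\) in terms of homotopy sheaves.
We solve the resulting algebraic problem in \cref{ss:classical} and apply the
solution to discrete coefficients in \cref{ss:discrete}.
In \cref{ss:lift}, we lift points from~\(\ZZ\) to~\(\Sph\).

\subsection{Points and homotopy sheaves}\label{ss:ho}

We use the following classical notion (cf.~\cite{Larson73}):

\begin{definition}
  A \emph{coseparable coalgebra} in a symmetric monoidal \(1\)-category is a
  coalgebra~\(C\) with a map \(\delta\colon C\otimes C\to\unit\) satisfying
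  \begin{equation}\label{e:cosep}
    \delta\Delta=\epsilon,\qquad
    (\delta\otimes\id)(\id\otimes\Delta)=(\id\otimes\delta)(\Delta\otimes\id).
  \end{equation}
  We write \(\sigma\colon C\otimes C\to C\) for either side of the second
  identity; it satisfies \(\sigma\Delta=\id\).
  A \emph{point}\footnote{The usual name is ``grouplike element'', but we use
  that adjective for toposes.} of~\(C\) is a map \(s\colon\unit\to C\)
  with \(\Delta s=s\otimes s\) and \(\epsilon s=\id\).
\end{definition}

\begin{lemma}\label{pt_ho}
  Let \(C\) be a decidable coalgebra in \(\cat{C}\in\CAlg(\Prst)\).
  Then \(C\) is coseparable in the homotopy category of~\(\cat{C}\), and
  \(\Map_{\cCAlg(\cat{C})}(\unit,C)\) maps bijectively to its set of points
  there.
\end{lemma}

\begin{proof}
  Let \(\delta\in\pi_{0}\map(C\otimes C,\unit)\) be the idempotent
  corresponding to the diagonal summand. Then \(\delta\Delta=\epsilon\).
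  The projector \(p=(\delta\otimes\id)\Delta_{C\otimes C}\) factors
  through~\(\Delta\), so
  \((\epsilon\otimes\id)p=(\id\otimes\epsilon)p\).
  By cocommutativity, this is the second identity in \cref{e:cosep}.

  The space \(\Map_{\cCAlg(\cat{C})}(\unit,C)\) is discrete by
  \cref{formal}(1).
  Suppose that two of its elements \(s\) and~\(t\) are homotopic in~\(\cat{C}\).
  Then \(\delta(s\otimes t)=\delta\Delta s=1\), so \((s,t)\) factors through
  the diagonal summand and \(s=t\).

  Now let \(s\) be a point in the homotopy category.
  There \(s\otimes\id\colon C\to C\otimes C\) is a map of coalgebras, so
  \(e=\delta(s\otimes\id)\) is an idempotent of \(\pi_{0}\map(C,\unit)\).
  The projector onto the corresponding summand~\(C_{1}\) is
  \begin{equation*}
    (e\otimes\id)\Delta
    =\sigma(s\otimes\id)
    =(\id\otimes\delta)(s\otimes s\otimes\id)
    =s\circ e,
  \end{equation*}
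  and \(e\circ s=\delta\Delta s=1\).
  Hence the counit \(e\rvert_{C_{1}}\colon C_{1}\to\unit\) is an equivalence.
  The composite \(\unit\simeq C_{1}\to C\) is a map of coalgebras lifting~\(s\).
\end{proof}

\begin{corollary}\label{pt_shv}
  The following hold:
  \begin{enumerate}
    \item For a decidable coalgebra~\(C\) in \(\Shv(\cat{Y};\D(\Lambda))\), the
      sheaf \(\Pt(C)\) is the subsheaf of \(\pi_{0}C\) defined by the equations
      \(\Delta s=s\otimes s\) in \(\pi_{0}(C\otimes C)\) and \(\epsilon s=1\)
      in \(\pi_{0}\Lambda\).
      In particular, its formation commutes with pullback along geometric
      morphisms.
    \item For \(P\in\Dec(\cat{Y})\), the unit \(P\to\Pt(\Lambda[P])\) is an
      equivalence.
    \item For \(C\) as in~\textup{(1)}, the sheaf \(\Pt(C)\) is decidable and
      the counit \(\Lambda[\Pt(C)]\to C\) is a monomorphism.
  \end{enumerate}
\end{corollary}

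\begin{proof}
  The space \(\Pt(C)(U)\) is the space of coalgebra maps
  \(\Lambda\to C\rvert_{U}\) over \(\cat{Y}_{/U}\).
  By \cref{pt_ho}, \(\Pt(C)\) is thus defined by the stated equations in the
  homotopy presheaves. Since sheafification is left exact, (1) follows.
  For a set~\(P\), the points of the coalgebra \((\pi_{0}\Lambda)[P]\) are the
  elements of~\(P\), since \(\pi_{0}\Lambda\) is a domain.
  Sheafifying this and using~(1), we get~(2).
  Then (3) follows from \cref{mono}.
\end{proof}

\subsection{Coseparable coalgebras}\label{ss:classical}

We first work in sets.
Graded vector spaces are \(\ZZ\)-graded and obey the Koszul sign rule.

\begin{lemma}\label{set_k}
  A coseparable coalgebra~\(V\) in graded vector spaces over a field~\(k\) is
  concentrated in degree~\(0\) and is a direct sum of duals of finite separable
  field extensions of~\(k\).
\end{lemma}

\begin{proof}
  The coalgebra~\(V\) is the union of its finite-dimensional graded
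  subcoalgebras, and \(\delta\) restricts to each of them.
  The dual~\(B\) of such a subcoalgebra is graded-commutative, and
  \cref{e:cosep} says that \(\delta\in B\otimes B\) is a separability element.
  So \(B\) is separable as an ungraded associative algebra, and in particular
  semisimple.
  A homogeneous element of nonzero degree is nilpotent, and by
  graded-commutativity it generates a nilpotent ideal. It is therefore zero.
  Thus \(B\) is a finite product of finite separable field extensions.
  It follows that \(V\) is the sum of simple subcoalgebras of the stated form,
  and a sum of distinct simple subcoalgebras is direct.
\end{proof}

\begin{lemma}\label{set_z}
  A coseparable coalgebra~\(H\) in torsion-free abelian groups is freely
  generated by its points.
\end{lemma}

\begin{proof}
  By \cref{set_k}, we have \(H\otimes\QQ=\bigoplus_{i}K_{i}^{\vee}\) for number
  fields~\(K_{i}\).
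  Put \(H_{i}=H\cap K_{i}^{\vee}\).
  Since \(H/H_{i}\) is torsion-free, so is
  \((H\otimes H)/(H_{i}\otimes H_{i})\).
  Hence \(H_{i}\) is a subcoalgebra of~\(H\).

  The restriction of~\(\delta\) to \(K_{i}^{\vee}\) is the separability
  idempotent of~\(K_{i}\), which is a nondegenerate bilinear form.
  It takes integral values on~\(H_{i}\), and \(H_{i}\) spans~\(K_{i}^{\vee}\).
  So \(H_{i}\) lies in the dual of a lattice and is finitely generated.
  Its dual is an order in~\(K_{i}\) that has a separability element, i.e., a
  connected finite \'etale \(\ZZ\)-algebra.
  By Minkowski's theorem, it is~\(\ZZ\).
  Thus \(H_{i}=\ZZ s_{i}\) for a point~\(s_{i}\), and the \(s_{i}\) form a
  basis of \(H\otimes\QQ\).

  By \cref{e:cosep}, we have \(\delta(s_{i},s_{i})=1\) and
  \(\delta(s_{i},s_{j})s_{j}=\delta(s_{i},s_{j})s_{i}\); the latter gives
  \(\delta(s_{i},s_{j})=0\) for \(i\neq j\).
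  The coefficient of~\(s_{i}\) in \(x\in H\) is therefore the integer
  \(\delta(x,s_{i})\).
  Hence \(H=\bigoplus_{i}\ZZ s_{i}\), and its points are exactly the~\(s_{i}\).
\end{proof}

To pass to sheaves, we use the following~\cite[Theorem~6.2.4]{MakkaiReyes77}:

\begin{theorem}[Makkai--Reyes]\label{mr}
  Consider a geometric theory with countably many sorts, symbols, and axioms,
  in which all disjunctions are countable.
  Then its classifying \(1\)-topos has enough points.
\end{theorem}

\begin{corollary}\label{transfer}
  In any Grothendieck \(1\)-topos, the following hold:
  \begin{enumerate}
    \item Let \(k\) be an algebraically closed field and \(V\) a coseparable
      coalgebra in graded sheaves of \(k\)-vector spaces, with sheaf of
      points~\(S\). Then \(k[S]\to V\) is an isomorphism.
    \item Let \(H\) be a coseparable coalgebra in torsion-free abelian sheaves,
      with sheaf of points~\(S\). Then \(\ZZ[S]\to H\) is an isomorphism.
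  \end{enumerate}
\end{corollary}

\begin{proof}
  The pair \((k,V)\) is a model of the following theory.
  It has one sort for the field and one for each homogeneous component of
  \(V\), \(V^{\otimes2}\), and~\(V^{\otimes3}\).
  The axioms of algebraically closed fields are geometric and countable in
  number.
  The tensor powers are axiomatized by saying that every element is a finite
  sum of pure tensors, and that such a sum vanishes only if it does so by a
  finite chain of the defining relations.
  Both conclusions are countable disjunctions of existential formulas.
  The remaining axioms are equations.
  The map \(k[S]\to V\) is constructed from a model by finite limits and small
  colimits, so it commutes with inverse image functors.
  It is an isomorphism for set-valued models by \cref{set_k}.
  By \cref{mr}, it is an isomorphism for the universal model, and hence for all
  models.

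  For~(2), we drop the grading, replace the field with a sort whose elements
  are exactly the integers, add the axioms of torsion-freeness, and use
  \cref{set_z}.
\end{proof}

\subsection{Discrete coefficients}\label{ss:discrete}

In this subsection, \(\Lambda\) is \(\ZZ\) or a field.
For \(M\) and \(N\in\Shv(\cat{Y};\D(\Lambda))\), sheafifying the usual
K\"unneth sequence gives an exact sequence
\begin{equation}\label{e:kunneth}
  0\to\bigoplus_{i+j=n}\pi_{i}M\otimes\pi_{j}N
  \to\pi_{n}(M\otimes N)
  \to\bigoplus_{i+j=n-1}\Tor_{1}(\pi_{i}M,\pi_{j}N)\to0.
\end{equation}
The next lemma allows us to ignore the failure of hypercompleteness.

\begin{lemma}\label{hyper}
  Let \(C\) be a decidable coalgebra in \(\Shv(\cat{Y};\D(\Lambda))\) and
  \(P\in\cat{Y}\) a \(0\)-truncated object.
  A map \(\Lambda[P]\to C\) that induces isomorphisms on homotopy sheaves is an
  equivalence.
\end{lemma}

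\begin{proof}
  Write \(H=\Lambda[P]\). Both \(H\) and \(H\otimes H=\Lambda[P\times P]\) are
  discrete.
  The cofiber~\(N\) of \(H\to C\) is \(\infty\)-connective, so
  \(N\to\Sigma H\) is null and \(C\simeq H\oplus N\).
  By \cref{e:kunneth}, \(N\otimes C\) is also \(\infty\)-connective.
  Since \(\Lambda\) is discrete, \(\delta\) vanishes on \(N\otimes C\) and on
  \(C\otimes N\).
  The first expression for~\(\sigma\) in \cref{e:cosep} shows that \(\sigma\)
  vanishes on \(N\otimes C\), and the second shows that it vanishes on
  \(C\otimes N\).
  Therefore, \(\id_{C}=\sigma\Delta\) factors through \(H\otimes H\).
  Its restriction to the summand~\(N\) is then null, so \(N=0\).
\end{proof}

\begin{proposition}\label{over_k}
  For an algebraically closed field~\(k\), the functor \(k[\X]\) is an
  equivalence from \(\Dec(\cat{Y})\) to the category of decidable coalgebras in
  \(\Shv(\cat{Y};\D(k))\).
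\end{proposition}

\begin{proof}
  By \cref{pt_shv}, it suffices to show that the counit \(k[\Pt(C)]\to C\) is
  an equivalence for decidable~\(C\).
  By \cref{e:kunneth}, the functor~\(\pi_{*}\) is symmetric monoidal.
  So \(\pi_{*}C\) is a coseparable coalgebra, and its sheaf of points is
  \(\Pt(C)\) by \cref{pt_shv}(1).
  We conclude by \cref{transfer}(1) and \cref{hyper}.
\end{proof}

\begin{proof}[Proof of \cref{main_k}]
  By base change, the target is
  \(\Fun^{\otimes}(\Shv(\cat{X};\Sp),\Shv(\cat{Y};\D(k)))\).
  The claim now follows from \cref{site,over_k}.
\end{proof}

\begin{proposition}\label{over_z}
  Let \(C\) be a decidable coalgebra in \(\Shv(\cat{Y};\D(\ZZ))\).
  Then \(\ZZ[\Pt(C)]\to C\) induces an isomorphism on~\(\pi_{n}\) for
  \(n\neq-1\), and \(\pi_{-1}C\) is torsion and divisible.
\end{proposition}

\begin{proof}
  For a prime field~\(k\), \cref{over_k} applied over its algebraic closure
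  shows that \(\pi_{n}(C\otimes_{\ZZ}k)=0\) for \(n\neq0\).
  Taking \(k=\QQ\), we see that \(\pi_{n}C\) is torsion for \(n\neq0\).
  Taking \(k=\FF_{p}\), we see that multiplication by~\(p\) on \(\pi_{n}C\) is
  an epimorphism for \(n\neq0\) and a monomorphism for \(n\neq-1\).
  Hence \(\pi_{0}C\) is torsion-free, \(\pi_{-1}C\) is torsion and divisible,
  and the other homotopy sheaves vanish.

  Consider the objects~\(M\) such that \(\pi_{n}M=0\) for \(n>0\) and
  \(\pi_{0}M\) is torsion-free.
  By \cref{e:kunneth}, they are closed under tensor products, and \(\pi_{0}\)
  is symmetric monoidal on them.
  So \(\pi_{0}C\) is a coseparable coalgebra with sheaf of points \(\Pt(C)\),
  and \cref{transfer}(2) applies.
\end{proof}

\subsection{Lifting points to the sphere}\label{ss:lift}

We need two more results from the literature.
The first is~\cite[Theorem~A]{MNN15}:

\begin{theorem}[Mathew--Naumann--Noel]\label{mnn}
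  For an \(\E_{\infty}\)-ring~\(B\), every element in the kernel of
  \(\pi_{n}B\to\pi_{n}(B\otimes\ZZ)\) is nilpotent.
\end{theorem}

\begin{corollary}\label{nil}
  If a commutative algebra~\(B\) in \(\Shv(\cat{Y};\Sp)\) satisfies
  \(B\otimes\ZZ=0\), then \(B=0\).
\end{corollary}

\begin{proof}
  The sheaf \(\pi_{0}(B\otimes\ZZ)\) is the sheafification of
  \(U\mapsto\pi_{0}(B(U)\otimes\ZZ)\).
  Hence there are objects~\(U_{i}\) covering the final object such that
  \(1=0\) in \(\pi_{0}(B(U_{i})\otimes\ZZ)\).
  By \cref{mnn}, \(B(U_{i})=0\).
  Since \(B\) is a sheaf of rings, it vanishes over each~\(U_{i}\), and so it
  is zero.
\end{proof}

The second is~\cite[Section~A.4.1 and Corollary~A.4.3.2]{SAG}, applied to the
hypercompletion; see also~\cite[Sections~2.2 and~3.1]{ttg-shv}:

\begin{theorem}[Lurie]\label{boole}
  Every \(\infty\)-topos receives a geometric morphism from a Boolean locale
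  whose inverse image functor is conservative on truncated objects.
  The \(\infty\)-topos of sheaves on a Boolean locale is Postnikov complete.
\end{theorem}

\begin{lemma}\label{summand}
  Suppose that \(\cat{Y}\) is Postnikov complete, and let \(D\) be a coalgebra
  in \(\Shv(\cat{Y};\Sp)\).
  Then \(\X\otimes\ZZ\) is a bijection from the summands of~\(D\) to those of
  the \(\ZZ\)-coalgebra \(D\otimes\ZZ\).
  In particular, \(D\otimes\ZZ=0\) implies \(D=0\).
\end{lemma}

\begin{proof}
  For a commutative algebra~\(B\) in \(\Shv(\cat{Y};\Sp)\), let \(I(B)\) be the
  set of idempotents of \(\pi_{0}\map(D,B)\).
  It is equivalent to the space of \(\E_{\infty}\)-ring maps
  \(\Sph\times\Sph\to\map(D,B)\), so \(I\) preserves limits as a functor to
  spaces.
  By \cref{coalg}(3), we must show that \(I(\Sph)\to I(\ZZ)\) is bijective.
  Since the constant sheaf~\(\Sph\) is the limit of the constant sheaves
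  \(\tau_{\leq n}\Sph\), it suffices to treat
  \(I(\tau_{\leq n+1}\Sph)\to I(\tau_{\leq n}\Sph)\) for \(n\geq0\).

  By~\cite[Corollary~7.4.1.28]{HA}, \(\tau_{\leq n+1}\Sph\) is the pullback of
  two sections of a trivial square-zero extension
  \(\tau_{\leq n}\Sph\oplus M\to\tau_{\leq n}\Sph\).
  This extension induces on \(\pi_{0}\map(D,\X)\) a surjection with square-zero
  kernel, and hence a bijection on~\(I\).
  So both sections induce bijections on~\(I\), and the claim follows.
\end{proof}

\begin{proposition}\label{lift}
  For a decidable coalgebra~\(C\) in \(\Shv(\cat{Y};\Sp)\), the map
  \(\Pt(C)\to\Pt(C\otimes\ZZ)\) is an equivalence.
\end{proposition}

\begin{proof}
  By \cref{pt_shv}(1) and \cref{boole}, we may assume that \(\cat{Y}\) is a
  Boolean locale.
  Its opens are again Boolean, so it suffices to consider global sections.

  The equalizer of two points \(\Sph\to C\) is a summand of~\(\Sph\).
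  If the points agree after tensoring with~\(\ZZ\), this summand is all
  of~\(\Sph\) by \cref{summand}. This proves injectivity.

  A point \(\ZZ\to C\otimes\ZZ\) is a base change of the diagonal and hence a
  summand.
  By \cref{summand}, it comes from a summand \(C_{1}\to C\) whose counit
  \(C_{1}\to\Sph\) becomes an equivalence after tensoring with~\(\ZZ\).
  As \(C_{1}\) is decidable, we can write \(C_{1}\times C_{1}=C_{1}\amalg D\).
  Then \(D\otimes\ZZ=0\), so \(D=0\) by \cref{summand}.
  Thus \(C_{1}\) is a coidempotent, and the cofiber~\(B\) of its counit is an
  idempotent algebra~\cite[Section~2.3]{ttg-sm}.
  Since \(B\otimes\ZZ=0\), \cref{nil} gives \(B=0\).
  So \(\Sph\simeq C_{1}\to C\) is a lift of the given point.
\end{proof}

\begin{proof}[Proof of \cref{key}]
  The first assertion is \cref{pt_shv}(3).
  By \cref{lift}, \(u\otimes\ZZ\) is the map considered in \cref{over_z} for
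  \(C\otimes\ZZ\).
  This gives~(2) and shows that \(u\otimes\QQ\) induces isomorphisms on all
  homotopy sheaves.
  Now (1) and~(3) follow from \cref{hyper}.
\end{proof}

\section{Tannaka duality}\label{s:tan}

We construct the right adjoint of \cref{e:comp} in \cref{ss:right}.
We then show that its counit is invertible in two situations:
for grouplike toposes in \cref{ss:grp}, and for functors with
colimit-preserving right adjoints in \cref{ss:con}.
Throughout, \(\cat{A}\) is a decidable site for a locally decidable
topos~\(\cat{X}\).
We write \(\cat{C}=\Shv(\cat{Y};\Sp)\) and \(\cat{D}=\cCAlg(\cat{C})\).

\subsection{The geometric part of a functor}\label{ss:right}

\begin{lemma}\label{cover}
  Let \((C_{i}\to C)_{i}\) be a cover in \(\Dec(\cat{D})\).
  \begin{enumerate}
    \item The map
      \(\bigoplus_{i}\pi_{-1}(C_{i}\otimes\ZZ)\to\pi_{-1}(C\otimes\ZZ)\)
      is an epimorphism.
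    \item The family \((\Pt(C_{i})\to\Pt(C))_{i}\) is a cover.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The terms of the \v{C}ech nerve are direct sums of decidable coalgebras.
  By \cref{key}, they are \((-1)\)-connective after tensoring with~\(\ZZ\) and
  connective after tensoring with~\(\QQ\).
  If the terms of a simplicial object are \(n\)-connective, the map from its
  zeroth term to its realization is an epimorphism on~\(\pi_{n}\).
  This proves~(1).
  It also shows that \(\bigoplus_{i}\QQ[\Pt(C_{i})]\to\QQ[\Pt(C)]\) is an
  epimorphism.
  So if \(P\subset\Pt(C)\) is the joint image of the family in~(2), then
  \(\QQ[P]\to\QQ[\Pt(C)]\) is an isomorphism.
  By \cref{pt_shv}(2), we get \(P=\Pt(C)\).
\end{proof}

\begin{proof}[Proof of \cref{main_con}(1)]
  The adjoint functors \(\Sph[\X]\) and~\(\Pt\) restrict to an adjunction
  between \(\Dec(\cat{Y})\) and \(\Dec(\cat{D})\) with invertible unit by
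  \cref{pt_shv}.
  Both are left exact and preserve covers, by \cref{formal}(4) and
  \cref{cover}(2).
  Hence they induce an adjunction with invertible unit between
  \(\Fun^{\cov}(\cat{A},\Dec(\cat{Y}))\) and
  \(\Fun^{\cov}(\cat{A},\Dec(\cat{D}))\).
  By \cref{site}, its left adjoint is \cref{e:comp}.
  The counit at~\(F\) is given on \(A\in\cat{A}\) by
  \begin{equation}\label{e:counit}
    \Sph[\Pt(F(A))]\to F(A).
  \end{equation}
  This is a rational equivalence by \cref{key}(1).
  The same then holds on all objects, since \(\Shv(\cat{X};\Sp)\) is generated
  under colimits and shifts by the~\(\Sph[A]\).
\end{proof}

\subsection{Grouplike toposes}\label{ss:grp}

The nongeometric functors in the next proof generalize the example for the
Sierpi\'nski space in~\cite[Section~1]{ttg-shv}.

\begin{proof}[Proof of \cref{main_grp}]
  Suppose that \(\cat{X}\) is grouplike.
  By \cref{main_adj}, the target of \cref{e:comp} is
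  \(\Fun^{*}(\cat{X},\Sm^{\dec}(\cat{C}))\), which is a groupoid.
  So the counit in \cref{main_con}(1) is invertible.
  This shows that (i) implies~(ii), and (ii) clearly implies~(iii).

  Suppose that \(\cat{X}\) is not grouplike.
  Then there are a morphism \(\alpha\colon f^{*}\to g^{*}\) in some
  \(\Fun^{*}(\cat{X},\cat{Y})\) and an object \(A\in\cat{A}\) such that
  \(\alpha_{A}\) is not invertible.
  By \cref{boole}, we may assume that \(\cat{Y}\) is a Boolean locale.
  Let \(\Gamma\in\cat{D}\) be the coidempotent given by the fiber of
  \(\Sph\to\QQ\).
  We define a colimit-preserving functor \(F\colon\cat{X}\to\cat{D}\) by the
  pushout
  \begin{equation*}
    \begin{tikzcd}
      \Gamma\otimes\Sph[f^{*}(\X)]\ar[r,"\alpha"]\ar[d]&
      \Gamma\otimes\Sph[g^{*}(\X)]\ar[d]\\
      \Sph[f^{*}(\X)]\ar[r,"\gamma"]&
      F\rlap.
    \end{tikzcd}
  \end{equation*}
  Consider rationalization of coalgebras and the functor
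  \(\Gamma\times\X\colon\cat{D}\to\cat{D}_{/\Gamma}\).
  They preserve colimits and finite products and are jointly conservative.
  Their composites with~\(F\) are \(\QQ[f^{*}(\X)]\) and
  \(\Gamma\times\Sph[g^{*}(\X)]\), respectively, which preserve finite products.
  Hence so does~\(F\).

  We claim that \(F\) is not geometric.
  Otherwise, \(\gamma\) comes from a morphism \(\beta\colon f^{*}\to h^{*}\) by
  \cref{main_con}(1).
  Since \(\gamma\otimes\QQ\) is invertible, so is~\(\beta_{A}\) by
  \cref{pt_shv}(2), and hence so is~\(\gamma_{A}\).
  But \(\Gamma\otimes\FF_{2}\simeq\FF_{2}\), so \(\gamma_{A}\otimes\FF_{2}\) is
  \(\FF_{2}[\alpha_{A}]\).
  By \cref{pt_shv}(2) again, \(\alpha_{A}\) is invertible, which is a
  contradiction. Thus (iii) implies~(i).
\end{proof}

\subsection{Functors with colimit-preserving right adjoints}\label{ss:con}

We need the following description of coalgebras over a decidable one:

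\begin{lemma}\label{comod}
  For \(C\in\Dec(\cat{D})\), the stable \(\infty\)-category \(\cMod_{C}\) of
  \(C\)-comodules in~\(\cat{C}\) has an exact symmetric monoidal structure with
  unit~\(C\) such that \(\cCAlg(\cMod_{C})\simeq\cat{D}_{/C}\).
  Every comodule~\(M\) is a retract of the cofree comodule \(C\otimes M\).
\end{lemma}

\begin{proof}
  We regard~\(C\) as a commutative algebra in \(\Ind(\cat{C}^{\op})\), as in
  the proof of \cref{coalg}.
  Its multiplication is the projection of \(C\otimes C\) onto a direct factor.
  Hence for \(C\)-modules \(M\) and~\(N\), the map
  \(M\otimes N\to M\otimes_{C}N\) has a section that is \(C\)-linear in either
  factor.
  So the modules whose underlying objects lie in~\(\cat{C}^{\op}\) are closed
  under~\(\otimes_{C}\), and each module is a retract of a free one.
  The commutative algebras in \(C\)-modules are the commutative algebras
  under~\(C\). We conclude by taking opposites.
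\end{proof}

\begin{proof}[Proof of \cref{main_con}(2)]
  Let \(G\) be the right adjoint of~\(F\), so that
  \(G(M)(P)=\map(F(P),M)\) for \(P\in\cat{X}\).
  Since \(G\) preserves colimits, it commutes with tensoring with any spectrum.
  Fix \(A\in\cat{A}\), put \(C=F(A)\), and let \(q\colon C\to Q\) be the
  cofiber of \cref{e:counit}. We must show that \(Q=0\).

  We first prove that \(Q\otimes\ZZ=0\).
  By \cref{key}(1), we have \(G(Q)\otimes\QQ\simeq G(Q\otimes\QQ)=0\).
  So \(q\), regarded as a section of \(G(Q)\) over~\(A\), is locally torsion.
  That is, there are a cover \((A_{i}\to A)_{i}\) in~\(\cat{A}\) and integers
  \(n_{i}>0\) such that \(n_{i}\) annihilates the composite
  \(F(A_{i})\to C\to Q\).
  Consider the induced maps
  \begin{equation*}
    \pi_{-1}(F(A_{i})\otimes\ZZ)
    \to\pi_{-1}(C\otimes\ZZ)
    \xrightarrow{\simeq}\pi_{-1}(Q\otimes\ZZ),
  \end{equation*}
  where the second is an isomorphism because \(\ZZ[\Pt(C)]\) is discrete.
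  The composite is annihilated by~\(n_{i}\), and its source is divisible by
  \cref{key}(2). It is therefore zero.
  By \cref{cover}(1), \(\pi_{-1}(C\otimes\ZZ)=0\), and then \(Q\otimes\ZZ=0\)
  by \cref{key}(3).

  By \cref{key}, the map \cref{e:counit} is a monomorphism in~\(\cat{D}\).
  By \cref{comod}, it is thus a coidempotent in \(\cMod_{C}\), and \(Q\) is an
  idempotent algebra there.
  For \(P\in\cat{X}_{/A}\), the object \(F(P)\) is a coalgebra in \(\cMod_{C}\).
  Hence
  \begin{equation*}
    B(P)=\map_{\cMod_{C}}(F(P),Q)
  \end{equation*}
  defines a presheaf of \(\E_{\infty}\)-rings on \(\cat{X}_{/A}\).
  It is a sheaf, since colimits of comodules are computed in~\(\cat{C}\).
  As \(Q\) is a retract of the cofree comodule \(C\otimes Q\), the sheaf of
  spectra~\(B\) is a retract of \(G(Q)\rvert_{A}\).
  Since \(G(Q)\otimes\ZZ\simeq G(Q\otimes\ZZ)=0\), we get \(B\otimes\ZZ=0\), and
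  so \(B=0\) by \cref{nil}.
  In particular, the unit \(C\to Q\) of the algebra~\(Q\), which is an element
  of~\(B(A)\), is null. Therefore, \(Q=0\).
\end{proof}

\begin{remark}\label{recover}
  Let \(X\) and~\(Y\) be stably compact spaces and
  \(F\colon\Shv(X;\Sp)\to\Shv(Y;\Sp)\) a symmetric monoidal functor with a
  colimit-preserving right adjoint.
  By \cref{main_con}, it comes from a unique continuous map \(f\colon Y\to X\).
  To recover~\cite[Theorem~D]{ttg-con}, it remains to see that \(f\) is perfect.
  If \(U\ll U'\) in~\(X\), then \(\Sph[U]\to\Sph[U']\) is a compact morphism,
  and so is its image under~\(F\); see~\cite[Sections~3 and~4.3]{ttg-con}.
  Hence if \(f^{-1}U'\) lies in a directed union of opens~\(V_{i}\), the map
  \(\Sph[f^{-1}U]\to\Sph\) factors through some \(\Sph[V_{i}]\).
  Looking at stalks, we get \(f^{-1}U\subset V_{i}\).
  Thus \(f^{-1}U\ll f^{-1}U'\).
\end{remark}

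\section{Examples}\label{s:ex}

We list toposes to which our theorems apply in \cref{ss:yes} and give
counterexamples in \cref{ss:no}.
The topos-theoretic facts used here are well known
(cf.~\cite{Johnstone82,Elephant}); we include the short arguments.

\subsection{Locally decidable and grouplike toposes}\label{ss:yes}

\begin{example}\label{regular}
  Every locale is locally decidable, since subterminal objects are decidable.
  A regular locale is also grouplike.
  Indeed, let \(f^{*}\leq g^{*}\) be frame maps out of its frame of opens.
  Suppose that \(V\) is rather below~\(U\); i.e., some~\(W\) satisfies
  \(V\wedge W=\bot\) and \(U\vee W=\top\).
  Then \(g^{*}V\wedge f^{*}W\leq g^{*}(V\wedge W)=\bot\) and
  \(f^{*}U\vee f^{*}W=\top\), so \(g^{*}V\leq f^{*}U\).
  Taking the join over~\(V\) gives \(g^{*}U\leq f^{*}U\).
  By \cref{main_grp}, \(\Shv(\X;\Sp)\) is therefore fully faithful on regular
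  locales.
\end{example}

\begin{lemma}\label{local}
  Let \((U_{i})_{i}\) be \(0\)-truncated objects covering the final object of a
  topos~\(\cat{X}\).
  If each \(\cat{X}_{/U_{i}}\) is grouplike, so is~\(\cat{X}\).
\end{lemma}

\begin{proof}
  The invertibility of \(\alpha\colon f^{*}\to g^{*}\) can be checked locally
  on~\(\cat{Y}\), so we may assume that some \(f^{*}U_{i}\) has a global
  section~\(s\).
  Taking fibers over \(s\) and \(\alpha(s)\) extends \(f^{*}\), \(g^{*}\),
  and~\(\alpha\) to \(\cat{X}_{/U_{i}}\).
  The extension of~\(\alpha\) is invertible, and its value at
  \(P\times U_{i}\) is~\(\alpha_{P}\).
\end{proof}

\begin{example}
  Let \(G_{1}\rightrightarrows G_{0}\) be an \'etale topological groupoid with
  \(G_{1}\) Hausdorff, and let \(\cat{X}\) be its topos of equivariant sheaves.
  There is an object~\(U\) covering the final object such that
  \(\cat{X}_{/U}\) is~\(G_{0}\), \(\cat{X}_{/U\times U}\) is~\(G_{1}\), and the
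  diagonal is the unit map \(G_{0}\to G_{1}\).
  This map is open and closed, so \(U\) is decidable.
  The subobjects of~\(U\) generate, so \(\cat{X}\) is locally decidable.
  If \(G_{0}\) is regular, \(\cat{X}\) is grouplike by \cref{regular,local}.
  This covers orbifolds and quotient stacks of regular Hausdorff spaces by
  arbitrary actions of discrete groups.
\end{example}

\begin{example}
  For a topological group~\(G\), every object of the \(1\)-topos of continuous
  \(G\)-sets is decidable.
  If \(G\) is profinite, this topos is generated by objects coming from the
  finite quotients of~\(G\), so it is grouplike by the previous example.
  If \(G\) is locally profinite, it is grouplike by \cref{local}, applied to
  \(G/K\) for a compact open subgroup~\(K\).
\end{example}

\begin{example}
  The \'etale topos of a scheme~\(X\) is locally decidable, since the diagonal
  of an \'etale map from an affine scheme to~\(X\) is open and closed.
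  So \cref{main_con,main_k} apply to it.
\end{example}

\subsection{Counterexamples}\label{ss:no}

\begin{example}
  Let \(X\) be the real line with the topology generated by the usual opens
  and~\(\QQ\). It is Hausdorff.
  Its opens have the form \(U\cup(V\cap\QQ)\) for usual opens \(U\subset V\).
  The subspaces \(\RR\setminus\QQ\) and~\(\QQ\) of~\(X\) carry their usual
  topologies.
  Being dense in~\(\RR\), each contains the Boolean locale~\(Y\) of regular
  opens of~\(\RR\) as a sublocale.
  The two resulting maps \(Y\to X\) pull back \(U\cup(V\cap\QQ)\) to the
  regularizations of \(U\) and~\(V\), respectively.
  They are comparable and distinct, so \(X\) is not totally unordered
  (cf.~\cite[Section~III.1]{Johnstone82}).
  By \cref{main_grp}, Tannaka duality over the sphere fails for~\(X\).
\end{example}

\begin{example}\label{classifier}
  Let \(\cat{X}\) be the topos of presheaves on \(\Cat{Fin}^{\op}\), which
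  classifies \(0\)-truncated objects.
  The product-preserving functor \(I\mapsto(S^{1})^{I}\) from
  \(\Cat{Fin}^{\op}\) to spaces induces a colimit-preserving symmetric monoidal
  functor \(F\colon\Shv(\cat{X};\Sp)\to\Sp\).
  It carries a set of compact generators to finite spectra, so its right
  adjoint preserves colimits.
  It carries the universal object to \(\Sph[S^{1}]\), whose rational homology
  is not concentrated in degree~\(0\).
  Hence \(F\) is not even rationally equivalent to a geometric functor, and
  both parts of \cref{main_con} fail for~\(\cat{X}\).
\end{example}

\end{document}
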